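\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newdefinition{Definition}[Theorem]{Definition}
\newdefinition{Example}[Theorem]{Example}
\newproof{proof}{Proof}
\newenvironment{Proof}{\begin{proof}}{\qed\end{proof}}

\newcommand{\two}{\mathbb{F}_2}
\newcommand{\xor}{\oplus}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}

\begin{document}

\begin{frontmatter}
\title{Pivoting a Graph or Set System into Every Position with Linear Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every simple graph $H$ on $k$ vertices and every $n \geq Ck$, where $C$ is an absolute constant, there is a graph on $n$ vertices in which any $k$ vertices can be made to induce a copy of $H$ by a pivot. The same holds for delta-matroids and for matroids. As a consequence, we determine up to a constant factor, for every $H$, the least order of a graph in which local complementation produces every labelled copy of $H$ on every $k$ vertices: it is $\Theta(k + \log (k!/|\Aut H|))$. For all graphs with at most $m \geq k/2$ edges together, the least order is $\Theta(m \log(k^2/m))$. In both cases the counting bound implied by the normal form for pivot and loop complementation is therefore tight. The proofs rest on a binary code built from Drinfeld modular curves.
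\end{abstract}
\end{frontmatter}

\section{Introduction}

Local complementation and pivot transform a graph without changing its vertex set. The induced subgraphs of the resulting graphs are its vertex-minors and pivot-minors. Brijder and Hoogeboom~\cite{BH} showed that pivot and loop complementation generate a copy of $S_3$ at each vertex, and derived a normal form for sequences of local complementations. By this normal form, at most $3^n$ graphs can be reached from a simple graph on $n$ vertices. It is natural to ask whether this count is the only limit on what the operations can do.

The question has been studied in the following form. A family of graphs on $k$ vertices is given, and one looks for a small graph that has each of them as a vertex-minor on each set of $k$ vertices. Since local complementation describes the local Clifford operations on graph states~\cite{VDD}, such a graph is a quantum state from which any $k$ parties can obtain a prescribed state. The difficulty is that no vertices can be set aside to do the work, because any of them may be among the chosen $k$.

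Bravyi, Sharma, Szegedy, and de Wolf~\cite{BSSW} posed the problem for perfect matchings and gave a solution of exponential size. Claudet, Mhalla, and Perdrix~\cite{CMP} obtained polynomial size, also for the family of all graphs. Cautr\`es et al.~\cite{Cau} showed that $O(k^2)$ vertices suffice for that family, which is optimal. Ascoli et al.~\cite{Asc} proved that almost all graphs of a suitable quadratic order will do, also for pivot-minors. These constructions produce all $2^{\binom{k}{2}}$ graphs at once, and so they cannot have fewer than quadratically many vertices, however small the family of interest is.

In this paper we show that the freedom to choose the $k$ vertices costs only a constant factor. For every simple graph $H$ on $k$ vertices and every $n \geq Ck$, some graph on $n$ vertices has a pivot-minor isomorphic to $H$ on each $k$-set (Theorem~\ref{thm:graphs}). The mechanism does not depend on $H$. It is a single binary code, which we call a relay (Theorem~\ref{thm:relay}), and it applies equally to delta-matroids and matroids, representable or not (Theorem~\ref{thm:setsystems}).

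We then prescribe the labelling as well. The counting bound turns out to be tight up to an absolute constant for \emph{every} individual graph $H$ (Theorem~\ref{thm:single}). It is also tight for the family of graphs with at most $m$ edges, for all $m$ from $k/2$ to $\binom{k}{2}$ (Theorem~\ref{thm:edges}).

Several ingredients have been used elsewhere. Bravyi et al.~\cite{BSSW} route along an expander, in a model with several qubits per party. Cautr\`es et al.~\cite{Cau} write a required change as a sum of random changes of rank one. Products of functions on a curve span a small space, a fact familiar from secret sharing~\cite{CC} and from quantum codes with addressable gates~\cite{HVWZ,LWC}; in \cite{HVWZ} it is combined with automorphisms of the curve. Here these ideas are used to simulate routing in an expander by switches of which a constant fraction may be unavailable.

\section{Notation and Terminology}

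Logarithms are to base $2$, and $\xor$ is symmetric difference. A graph $G$ on $V$ is identified with its adjacency matrix, a symmetric $V \times V$-matrix over $\two$. It is \emph{simple} if the diagonal is zero. For $X \subseteq V$, the subgraph induced by $X$ is $G[X]$, and $G+X$ results from toggling the loops on $X$.

Let $L(G) = \{(x,Gx) \mid x \in \two^V\}$. For a set $L$ of pairs $(x,t) \in \two^V \times \two^V$, let $L*X$ be obtained by interchanging $x_v$ and $t_v$ for all $v \in X$. There is a graph $G'$ with $L(G') = L(G)*X$ iff $G[X]$ is nonsingular, and then $G'$ is the \emph{pivot} $G*X$, see \cite[Theorem~3.1]{Tsa}. A composition of pivots is a pivot, and a pivot of a simple graph is simple.

Let $G$ be simple. A \emph{pivot-minor} of $G$ on $W$ is a graph $(G*X)[W]$. A \emph{vertex-minor} of $G$ on $W$ is a graph $G'[W]$, where $G'$ is obtained from $G$ by local complementations, i.e., by repeatedly complementing the subgraph induced by the neighbours of a vertex. Both notions refer to labelled graphs.

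\begin{Proposition}[\cite{BH}]\label{prop:normal}
The graphs obtained from a simple graph $G$ by local complementations are the graphs $(G+X)*Y$ with their loops removed. Moreover, one may take $X \subseteq Y$.
\end{Proposition}

Hence pivot-minors are vertex-minors, and a graph on $n$ vertices has at most $3^n$ vertex-minors on any given set.

A \emph{set system} $M$ over $V$ is a nonempty family of subsets of $V$. We let $M*X = \{Y \xor X \mid Y \in M\}$ and $M[W] = \{Y \in M \mid Y \subseteq W\}$. Matroids are described by their bases.

A \emph{code} on a finite set $T$ is a subspace $\cC$ of $\two^T$. For disjoint $Z,W \subseteq T$, the code $\{x|_W \mid x \in \cC,\ x|_Z = 0\}$ is the \emph{minor} of $\cC$ on $W$ obtained by \emph{shortening} $Z$. A set $I \subseteq T$ is an \emph{information set} if restriction to $I$ is a bijection from $\cC$ to $\two^I$. The information sets are the bases of a binary matroid, and minors of the code correspond to minors of this matroid.

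\section{Pivots and Codes}

In this section we reduce our problem to one about codes. Throughout, $V$ and $S$ are disjoint, and words of a code on $V \cup S$ are written $(x,\xi)$.

\begin{Definition}
Let $W \subseteq V$ and $\psi: S \to W$. A code on $V \cup S$ \emph{realizes} $\psi$ if $\{(x, x \circ \psi) \mid x \in \two^W\}$ is one of its minors on $W \cup S$.
\end{Definition}

For a simple graph $H$ on $S$, let $H^\psi = \Lambda^T H \Lambda$, where $\Lambda x = x \circ \psi$. This is the simple graph on $W$ in which distinct $u$ and $v$ are adjacent iff $H$ has an odd number of edges between $\psi^{-1}(u)$ and $\psi^{-1}(v)$. If $\psi$ is a bijection, then it is an isomorphism from $H$ to $H^\psi$.

\begin{Lemma}\label{lem:reduce}
Let $G$ be a simple graph on $V$, let $L = L(G)*X$ for some $X \subseteq V$, and let $Z,W \subseteq V$ be disjoint. Put
$$
L' = \{(x|_W,t|_W) \mid (x,t) \in L,\ x|_Z = 0,\ t|_{V \setminus (Z \cup W)} = 0\}.
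$$
If $L' \subseteq L(H')$ for a graph $H'$ on $W$, then $H'$ is a pivot-minor of $G$.
\end{Lemma}
\begin{Proof}
Let $Y = (V \setminus (Z \cup W)) \xor (X \setminus W)$. In terms of the pairs $(x,Gx)$, the conditions defining $L'$ say that $x$ is supported on $Y \cup W$ and $Gx$ vanishes on $Y$.

Replacing $G$ by a pivot $G*X'$ and $X$ by $X \xor X'$ leaves $L$ unchanged. We do this so that $|Y|$ is minimal. Then no $v \in Y$ has a neighbour $u \in Y \cup W$, as the pivot on $\{u,v\}$ would decrease $|Y|$. Consequently $L' = L(G[W])*(X \cap W)$. This space has dimension $|W|$, so it equals $L(H')$. Thus $G[X \cap W]$ is nonsingular and $H' = (G*(X \cap W))[W]$.
\end{Proof}

\begin{Lemma}\label{lem:transfer}
Let $\cC$ be a code on $V \cup S$ and $H$ a simple graph on $S$. There is a simple graph $G$ on $V$ such that $H^\psi$ is a pivot-minor of $G$ for every $\psi$ realized by $\cC$.
\end{Lemma}
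\begin{Proof}
We may assume that $\cC$ realizes some map. Then $(0,\xi) \in \cC$ implies $\xi = 0$, so there is an information set $I \subseteq V$. Write the words of $\cC$ as $(y,By,\Xi y)$ with $y \in \two^I$, where the three parts correspond to $I$, $V \setminus I$, and $S$. Let
$$
G = \begin{pmatrix} \Xi^T H \Xi & B^T \\ B & 0 \end{pmatrix}
\quad \mbox{and} \quad L = L(G)*(V \setminus I).
$$
The graph $G$ is simple. The elements $(x,t)$ of $L$ are given by $x = (y,By)$ and $t = (\Xi^T H \Xi y + B^T \eta, \eta)$. For such an element, with $\xi = \Xi y$, we have $(x,\xi) \in \cC$ and
\begin{equation}\label{eq:pairing}
\tilde{x}^T t = \tilde{\xi}^T H \xi \quad \mbox{for all } (\tilde{x},\tilde{\xi}) \in \cC.
\end{equation}

Suppose that $\psi: S \to W$ is realized by shortening $Z$, that $x|_Z = 0$, and that $t$ is supported on $Z \cup W$. Apply (\ref{eq:pairing}) to the words with $\tilde{x}|_Z = 0$. For these, $\tilde{x}|_W$ is arbitrary and $\tilde{\xi} = \Lambda (\tilde{x}|_W)$. As also $\xi = \Lambda (x|_W)$, we obtain $t|_W = H^\psi (x|_W)$. Now Lemma~\ref{lem:reduce} applies.
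\end{Proof}

We need codes that can copy the coordinates in $S$ to arbitrary places in $V$.

\begin{Definition}\label{def:relay}
A code on $V \cup S$ is a \emph{relay} from $S$ to $V$ if the following holds. For all disjoint $W_1,W_2 \subseteq V$ and disjoint $S_1,S_2 \subseteq S$ with $|W_i| = |S_i|$, there is a map $\varphi: W_1 \cup W_2 \to S$ with $\varphi(W_i) = S_i$ such that $\{(\xi \circ \varphi, \xi) \mid \xi \in \two^S\}$ is a minor of the code on $W_1 \cup W_2 \cup S$.
\end{Definition}

Note that if $S_1 \cup S_2 = S$, then the code realizes $\varphi^{-1}$.

\begin{Example}
If $|S| = 1$, then the code of constant words is a relay. For larger $S$ a relay must have much more structure. If $|V| \geq |S|$, then the entries of $x$ on any $|S|$ elements of $V$ are linearly independent, and every nonzero word $(x,0)$ has weight greater than $|S|$.
\end{Example}

\section{Curves and Expanders}\label{sec:curves}

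The construction needs a curve with many rational points that are well connected by a few automorphisms. We recall the relevant facts on Drinfeld modular curves, see \cite{Dri}, \cite[Chapter~VII]{Gek}, and \cite[Chapter~4.2]{TV}.

\begin{Proposition}[\cite{Dri,Gek,TV}]\label{prop:curve}
Let $\ell \geq 2$ be a power of $2$ and $d \geq 2$. There is a smooth, projective, geometrically irreducible curve over $\mathbb{F}_{\ell^2}$ of genus
$$
g = 1 + \frac{(\ell^{2d}-1)(\ell^d-\ell-1)}{\ell^2-1}
$$
on which $\mathrm{SL}_2(\mathbb{F}_{\ell^d})$ acts by automorphisms defined over $\mathbb{F}_{\ell^2}$, with an orbit $P$ consisting of $N_d = \ell^d(\ell^{2d}-1)/(\ell+1)$ rational points.
\end{Proposition}

To identify the model, take an irreducible $\mathfrak{n} \in \mathbb{F}_\ell[T]$ of degree $d$. Reduce modulo $T$ the compactified moduli curve of Drinfeld modules of rank $2$ with full level $\mathfrak{n}$, and divide by the scalar matrices. As the characteristic is $2$, the result is geometrically the curve $X(\mathfrak{n})$, and the group that acts is $\mathrm{PGL}_2 \cong \mathrm{SL}_2$. The orbit $P$ lies over the supersingular module $\phi_T = \tau^2$, and its stabilizers have order $\ell+1$. Its points are rational because the Frobenius $\tau^2$ acts on the level structures as the scalar $T$. Of the genus formula we use only that $g \leq N_d/(\ell-1)$.

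Call a simple graph a \emph{$(\Delta,h)$-expander} if its degrees are at most $\Delta$ and every set $B$ of at most half of the vertices has at least $h|B|$ neighbours outside $B$.

\begin{Proposition}[{\cite[Theorem~1.3]{Lub}}]\label{prop:exp}
There are absolute constants $\Delta$ and $h > 0$ such that every finite group $\mathrm{PSL}_2(\mathbb{F}_q)$ has a symmetric generating set $\Sigma$ of size at most $\Delta$ whose Cayley graph is a $(\Delta,h)$-expander.
\end{Proposition}

We may assume that $\Sigma$ contains the identity. Let $\Gamma$ be the graph on $P$ that joins $p$ to $\sigma p$ whenever $\sigma \in \Sigma$ and $\sigma p \neq p$. By taking preimages in the group we see that $\Gamma$ is a $(\Delta,h)$-expander. The next lemma is an application of the usual augmenting path argument.

\begin{Lemma}\label{lem:route}
There is a positive integer $c_0$, depending only on $\Delta$ and $h$, with the following property. Let $\Gamma$ be a $(\Delta,h)$-expander on a set $P$ of $N$ points. Let $|S| = |W| = s$, and let $\alpha: S \to P$ and $\beta: W \to P$ take each value at most $\mu \geq 1$ times. Then there are a bijection $\varphi: W \to S$ and, for each $v \in W$, a path from $\alpha(\varphi(v))$ to $\beta(v)$, such that each point is on at most $c_0\mu$ of the paths and at most $c_0\sqrt{\mu N s}$ points are used.
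\end{Lemma}
\begin{Proof}
Let $\kappa = \lceil 2\mu/h \rceil$. We maintain sets $S' \subseteq S$ and $W' \subseteq W$ of equal size, and an antisymmetric integer flow of absolute value at most $\kappa$ on the arcs of $\Gamma$. Its net outflow at $p$ is $|S' \cap \alpha^{-1}(p)| - |W' \cap \beta^{-1}(p)|$. Initially both sets are empty and the flow is zero. An arc is \emph{open} if its flow is less than $\kappa$.

Let $|B| \leq N/2$. Suppose that $b \geq h|B|$ arcs leave $B$, of which $a$ are not open. Then $\kappa a - \kappa(b-a) \leq \mu|B| \leq \kappa b/2$, so $a \leq 3b/4$. Hence open arcs lead from $B$ to at least $\eta|B|$ new points, where $\eta = h/(4\Delta)$. The same holds for open arcs entering $B$.

Let $j = |S \setminus S'| > 0$. Each of $\alpha(S \setminus S')$ and $\beta(W \setminus W')$ has at least $j/\mu$ points. Growing both sets until they exceed $N/2$, we find an open path from the first to the second of length at most
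$$
2 + 2\log_{1+\eta}(\mu N/j) = O(\sqrt{\mu N/j}).
$$
We send one unit along this path, and add the corresponding elements to $S'$ and $W'$.

After $s$ steps, $O(\sqrt{\mu N s})$ edges have been used. Decompose the flow into $s$ paths, possibly of length zero, and some cycles, and discard the cycles. Each point is on at most $\mu + \Delta\kappa$ of the paths. As $s \leq \sqrt{\mu N s}$, the paths use $O(\sqrt{\mu N s})$ points.
\end{Proof}

We now fix the constants. For a power $\ell$ of $2$, put $e = 2\log \ell$ and $c = 4ec_0$. We choose $\ell$ once and for all such that
\begin{equation}\label{eq:ell}
\ell \geq 720\,e\,(c+2)(c\Delta+2).
\end{equation}
This is possible since the right-hand side is $O(\log^3 \ell)$. Let $F = \mathbb{F}_{\ell^2}$, which has degree $e$ over $\two$, and let $\Tr: F \to \two$ be the trace. Put $\varepsilon = 1/(32 e c_0^2 \ell^2)$.

\section{Relays of Linear Length}

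Fix $d \geq 2$, and let the curve, $P$, $\Sigma$, and $\Gamma$ be as in Section~\ref{sec:curves}. Write $N = N_d$, and note that $\ell$ divides $N$. By weak approximation there is a divisor $E$ of degree $D = 2g-1+N/\ell$ whose support avoids $P$. Let $\cL = \cL(E)$ be its Riemann--Roch space. We have $2D+1 \leq 10N/\ell$. We use two standard facts, see \cite{Sti}.
\begin{itemize}
\item The values of a function in $\cL$ can be prescribed on any $N/\ell$ points of $P$. We refer to this as \emph{interpolation}.
\item If $E'$ has degree $2D$ and its support avoids $P$, then $\dim \cL(E') \leq 2D+1$, and a nonzero function in $\cL(E')$ has at most $2D$ zeros in $P$.
\end{itemize}

For $y = (f_0,\ldots,f_{c+1}) \in \cL^{c+2}$ and $p \in P$, let $y[p]$ be the column vector with entries
$$
f_0(p), \qquad f_i(\sigma p) \quad (1 \leq i \leq c,\ \sigma \in \Sigma), \qquad f_{c+1}(p).
$$
Its length is $r = c|\Sigma|+2$. The function $f_0$ will hold $\xi$, and $f_1,\ldots,f_c$ will carry its entries along paths of $\Gamma$. The function $f_{c+1}$ supplies one more free variable at the ends of these paths.

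The next lemma provides a fixed family of rank-one matrices that can imitate any system of linear equations on the vectors $y[p]$, even when some members of the family may not be used.

\begin{Lemma}\label{lem:switch}
Let $P_0 \subseteq P$ with $|P_0| \geq N/2$. For $p \in P_0$ there are $a_p \in F^r$ with nonzero last entry and nonzero $b_p \in F^{c+2}$ such that the following holds. For every $R \subseteq P_0$ with $|R| \leq N/\ell$, and every family $(K_p)_{p \in P}$ of $(c+2) \times r$-matrices over $F$, there is an $X \subseteq P_0 \setminus R$ with
\begin{equation}\label{eq:switch}
\sum_{p \in X} \theta(p)^T b_p\, a_p^T y[p] = \sum_{p \in P} \theta(p)^T K_p\, y[p]
\quad \mbox{for all } \theta, y \in \cL^{c+2}.
\end{equation}
\end{Lemma}
\begin{Proof}
As a function of $p$, the $j$-th entry of $y[p]$ belongs to $\cL(E_j)$, where $E_j$ is the pullback of $E$ by an element of $\Sigma$. Let $\mathcal{T}$ be the $F$-vector space of all $(c+2) \times r$-matrices whose $j$-th column has entries in $\cL(E+E_j)$. By (\ref{eq:ell}),
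$$
|\mathcal{T}| \leq 2^{e(c+2)r(2D+1)} \leq 2^{N/72}.
$$

Choose the pairs $(a_p,b_p)$ independently and uniformly among those permitted by the statement, and let $\lambda_p(\Theta) = \Tr(b_p^T \Theta(p) a_p)$ for $\Theta \in \mathcal{T}$. Fix $\Theta \neq 0$. Then $\Theta(p) \neq 0$ for at least $N/2 - 2D \geq N/4$ points $p \in P_0$. Consider such a point. At least a fraction $1-2/|F|$ of all $a \in F^r$ have a nonzero last entry and satisfy $\Theta(p)a \neq 0$. For each of them, half of all $b$ satisfy $\Tr(b^T\Theta(p)a) = 1$. Hence $\lambda_p(\Theta) = 1$ with probability at least $1/3$.

By Hoeffding's inequality, the probability that $\lambda_p(\Theta) = 1$ for at most $N/24$ points is at most $\exp(-N/72)$. By the union bound, we can choose the pairs such that every nonzero $\Theta$ has $\lambda_p(\Theta) = 1$ for more than $N/24 \geq N/\ell$ points.

It follows that the $\lambda_p$ with $p \in P_0 \setminus R$ span the dual of $\mathcal{T}$ over $\two$. Thus there is an $X \subseteq P_0 \setminus R$ with
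$$
\Tr \sum_{p \in X} b_p^T \Theta(p) a_p = \Tr \sum_{p \in P} \sum_{i,j} (K_p)_{ij}\, \Theta(p)_{ij}
\quad \mbox{for all } \Theta \in \mathcal{T}.
$$
Both sums are $F$-linear in $\Theta$, so the equality also holds without the traces. Taking $\Theta(p) = \theta(p)\, y[p]^T$ gives (\ref{eq:switch}).
\end{Proof}

\begin{Lemma}\label{lem:gadget}
If $|S| \leq \varepsilon N$ and $eN \leq |V| \leq 2eN$, then there is a relay from $S$ to $V$.
\end{Lemma}
\begin{Proof}
We first define the code. Regard $S$ as a subset of $P$. Take $P_0 \subseteq P$ of size $\lceil |V|/(2e) \rceil$, a point $p_0 \in P_0$, and vectors $a_p,b_p$ as in Lemma~\ref{lem:switch}. Regard $V$ as a subset of $P_0 \times \{0,1\} \times \{1,\ldots,e\}$ that contains all triples $(p,i,j)$ with $p \neq p_0$. Fix a basis $\omega_1,\ldots,\omega_e$ of $F$ over $\two$. A family of elements $x_p^0,x_p^1 \in F$ $(p \in P_0)$ determines $x \in \two^V$, where $x_{(p,i,j)}$ is the coefficient of $\omega_j$ in $x_p^i$.

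Let $\cC$ consist of the words $(x,\xi) \in \two^V \times \two^S$ for which there are such a family and a $y = (f_0,\ldots,f_{c+1}) \in \cL^{c+2}$ with
\begin{align}
f_0(s) &= \xi_s && \mbox{for all } s \in S, \label{eq:c1}\\
x_p^0 + x_p^1 &= a_p^T y[p] && \mbox{for all } p \in P_0, \label{eq:c2}\\
\sum_{p \in P_0} \theta(p)^T b_p\, x_p^0 &= 0 && \mbox{for all } \theta \in \cL^{c+2}. \label{eq:c3}
\end{align}
Each $p \in P_0$ acts as a switch. Shortening $x_p^0$ removes its term from (\ref{eq:c3}), while shortening $x_p^1$ turns this term into $\theta(p)^T b_p a_p^T y[p]$.

Let $W_1,W_2,S_1,S_2$ be as in Definition~\ref{def:relay}. Put $W = W_1 \cup W_2$ and $\beta(p,i,j) = p$. Apply Lemma~\ref{lem:route} with $\mu = 2e$ to $S_1,W_1$ and to $S_2,W_2$. We obtain $\varphi$ and, for each $v \in W$, a path from $\varphi(v)$ to $\beta(v)$. Each point is on at most $4ec_0 = c$ paths. Let $Q$ consist of $p_0$ and the points on the paths, and let $R = \{p_0\} \cup \beta(W) \subseteq Q$. Then
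$$
|Q| \leq 1 + 2c_0 N\sqrt{2e\varepsilon} = 1 + N/(2\ell) \leq N/\ell.
$$

At each $p \in Q$, assign distinct \emph{tracks} from $\{1,\ldots,c\}$ to the paths through $p$. Let $k(v)$ be the track of the path of $v$ at its end $\beta(v)$. For $p \in R$ and $i \in \{0,1\}$, let
$$
\gamma_p^i(y) = \sum_{j:\ v = (p,i,j) \in W} \omega_j\, f_{k(v)}(p).
$$
We associate the following equations with a point $p \in Q$.
\begin{itemize}
\item[(a)] For each path through $p$, with track $k$ at $p$: the equation $f_k(p) = f_0(p)$ if the path starts at $p$, and otherwise $f_k(p) = f_{k'}(p')$, where $p'$ is the previous point of the path and $k'$ its track there.
\item[(b)] If $p \in R$: the equation $a_p^T y[p] = \gamma_p^0(y) + \gamma_p^1(y)$.
\end{itemize}
These are at most $c+1$ homogeneous linear equations in $y[p]$. Write them as $\rho_{p,i}(y) = 0$ for $1 \leq i \leq c+1$, adding zero forms if necessary. Choose a basis $u_{p,0},\ldots,u_{p,c+1}$ of $F^{c+2}$, with $u_{p,0} = b_p$ if $p \in R$. Let $K_p = 0$ for $p \notin Q$. For $p \in Q$ choose $K_p$ such that
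$$
K_p\, y[p] = \sum_{i=1}^{c+1} \rho_{p,i}(y)\, u_{p,i} +
\begin{cases} \gamma_p^0(y)\, b_p & \mbox{if } p \in R \\ 0 & \mbox{if } p \notin R. \end{cases}
$$

Let $X$ be given by Lemma~\ref{lem:switch}. Let $Z$ consist of the coordinates of $x_p^1$ for $p \in X$ and those of $x_p^0$ for $p \in P_0 \setminus (R \cup X)$. By the choice of $R$ we have $Z \subseteq V \setminus W$. If $x|_Z = 0$ and (\ref{eq:c2}) holds, then by (\ref{eq:switch}) the sum in (\ref{eq:c3}) equals
$$
\sum_{p \in Q} \theta(p)^T K_p\, y[p] + \sum_{p \in R} \theta(p)^T b_p\, x_p^0.
$$
By interpolation, the vectors $\theta(p)$ with $p \in Q$ can be chosen freely. Hence, under these two assumptions, (\ref{eq:c3}) is equivalent to the conjunction of (a), (b), and
\begin{itemize}
\item[(c)] $x_p^0 = \gamma_p^0(y)$ for all $p \in R$.
\end{itemize}

We now show that shortening $Z$ gives the required minor. Let $(x,\xi) \in \cC$ with $x|_Z = 0$. By (\ref{eq:c1}) and (a), $f_{k(v)}(\beta(v)) = \xi_{\varphi(v)} \in \two$ for all $v \in W$. By (\ref{eq:c2}), (b), and (c), $x_p^i = \gamma_p^i(y)$ for $p \in R$ and both $i$. Comparing coefficients of the $\omega_j$ gives $x|_W = \xi \circ \varphi$.

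Conversely, let $\xi \in \two^S$. As $|S| \leq N/\ell$, interpolation gives an $f_0$ satisfying (\ref{eq:c1}). Interpolation on $Q$ gives $f_1,\ldots,f_c$ satisfying (a). Since the last entry of $a_p$ is nonzero, interpolation on $R$ then gives an $f_{c+1}$ satisfying (b). The elements $x_p^i$ are now determined by (c), (\ref{eq:c2}), and $x|_Z = 0$, and they satisfy (\ref{eq:c3}). So every $\xi$ occurs in the minor.
\end{Proof}

\begin{Theorem}\label{thm:relay}
There is an absolute constant $C$ such that a relay from $S$ to $V$ exists whenever $|V| \geq C|S| > 0$.
\end{Theorem}
\begin{Proof}
Let $C = \max(eN_2, 2e\ell^3/\varepsilon)$. Take $d \geq 2$ maximal with $eN_d \leq |V|$, and let $N = N_d$. As $N_{d+1} \leq 2\ell^3 N$, we have $|S| \leq |V|/C \leq \varepsilon N$. Partition $V$ into sets $V_j$ of sizes between $eN$ and $2eN$. By Lemma~\ref{lem:gadget} there is a relay $\cC_j$ from $S$ to each $V_j$. Let
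$$
\cC = \{(x,\xi) \mid (x|_{V_j},\xi) \in \cC_j \mbox{ for all } j\}.
$$
Given $W_1,W_2,S_1,S_2$, partition each $S_i$ into sets of sizes $|W_i \cap V_j|$ and apply Definition~\ref{def:relay} to each $\cC_j$. None of the resulting shortenings restricts $\xi$, so together they give the required minor of $\cC$.
\end{Proof}

\section{Consequences for Graphs and Set Systems}

From now on $C$ is the constant of Theorem~\ref{thm:relay}.

\begin{Theorem}\label{thm:graphs}
Let $H$ be a simple graph on a set $S$ of $k \geq 1$ vertices, and let $n \geq Ck$. There is a simple graph $G$ on $n$ vertices that has, on every set $W$ of $k$ vertices, a pivot-minor isomorphic to $H$. Moreover, given $S_1 \subseteq S$ and $W_1 \subseteq W$ of equal size, the pivot-minor and the isomorphism can be chosen such that $S_1$ corresponds to $W_1$.
\end{Theorem}
\begin{Proof}
Apply Lemma~\ref{lem:transfer} to a relay from $S$ to a set of $n$ elements.
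\end{Proof}

By the second statement, all vertex-minors that $H$ has on one fixed set $S_1$ are available in $G$ on every set of that size, up to a single relabelling.

We turn to set systems. A \emph{delta-matroid} is a set system $M$ such that for all $X,Y \in M$ and $u \in X \xor Y$ there is a $v \in X \xor Y$, possibly $u$ itself, with $X \xor \{u,v\} \in M$. It is \emph{even} if the sizes of its sets have equal parity, and it is a matroid iff these sizes are equal. We use the following result of Bouchet and Cunningham~\cite{BC}: if $M_1$ over $V \cup S$ and $M_2$ over $S$ are delta-matroids, then
$$
\{X \subseteq V \mid X \cup Y \in M_1 \mbox{ for some } Y \in M_2\}
$$
is a delta-matroid, provided that it is nonempty.

\begin{Theorem}\label{thm:setsystems}
Let $M$ be a set system over a set $S$ of size $k \geq 1$, and let $|V| \geq Ck$. There is a set system $M'$ over $V$ such that for every $W \subseteq V$ of size $k$ there is a $Z \subseteq V \setminus W$ with $(M'*Z)[W]$ isomorphic to $M$. If $M$ is a delta-matroid, an even delta-matroid, or a matroid, then so is $M'$.
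\end{Theorem}
\begin{Proof}
Let $\mathcal{B}$ be the matroid of information sets of a relay $\cC$ from $S$ to $V$, and let
$$
M' = \{X \subseteq V \mid X \cup Y \in \mathcal{B}*S \mbox{ for some } Y \in M\}.
$$
Given $W$, the relay realizes a bijection $\psi: S \to W$. The information sets of the corresponding minor are the sets $X \cup (S \setminus \psi^{-1}(X))$ with $X \subseteq W$.

Every minor of a matroid is obtained by contracting an independent set $Z$ and deleting a coindependent set. Its bases are then the subsets $B$ of its ground set for which $B \cup Z$ is a base. Hence there is a $Z \subseteq V \setminus W$ such that, for $X \subseteq W$ and $Y \subseteq S$, we have $X \cup Z \cup Y \in \mathcal{B}*S$ iff $X = \psi(Y)$. So $(M'*Z)[W] = \{\psi(Y) \mid Y \in M\}$.

If $M$ is a delta-matroid, then so is $M'$ by the result quoted above. The other two claims follow since $|X| = |Y| + \dim \cC - k$ in the definition of $M'$.
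\end{Proof}

\section{Tightness of the Counting Bound}

Let $\mathcal{F}$ be a family of simple graphs on $\{1,\ldots,k\}$ that is closed under relabelling. A simple graph $G$ with at least $k$ vertices is a \emph{host} for $\mathcal{F}$ if every graph on a $k$-subset of $V(G)$ that is isomorphic to a member of $\mathcal{F}$ is a vertex-minor of $G$. It is a \emph{pivot-host} if all these graphs are pivot-minors. By Proposition~\ref{prop:normal}, a host on $n$ vertices satisfies
\begin{equation}\label{eq:count}
n \geq \max(k, \log_3 |\mathcal{F}|).
\end{equation}

To control the labelling we combine a relay with a switching network. A \emph{network} is a graph with disjoint sets $A$ of \emph{inputs} and $S$ of \emph{outputs}. Its \emph{size} is its number of vertices and edges. It \emph{connects} a map $\psi: S \to A$ if it has vertex-disjoint trees $T_a$ $(a \in A)$ such that $T_a$ contains $a$ and $\psi^{-1}(a)$.

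\begin{Proposition}\label{prop:networks}
For $t \geq 1$ there are networks with $t$ inputs and $t$ outputs of the following kinds.
\begin{enumerate}
\item A \emph{superconcentrator}~\cite{Val} has size $O(t)$, and joins any $j$ inputs to any $j$ outputs, in some order, by vertex-disjoint paths.
\item A \emph{generalizer}~\cite{Pip} has size $O(t)$. For any nonnegative integers $r_a$ with sum $t$, it connects some $\psi$ with $|\psi^{-1}(a)| = r_a$ for all inputs $a$.
\item A \emph{generalized connector}~\cite{Pip,Tho} has size $O(t \log 2t)$, and connects every $\psi$.
\end{enumerate}
In each case the paths and trees use no inputs or outputs other than the ones they join.
\end{Proposition}

\begin{Lemma}\label{lem:host}
Consider a network of size $s$ with $k$ inputs, and a simple graph $H$ on its outputs. Suppose that every graph on $A$ isomorphic to a member of $\mathcal{F}$ equals $H^\psi$ for some $\psi$ connected by the network. Then $\mathcal{F}$ has a pivot-host on $n$ vertices for every $n \geq Cs$.
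\end{Lemma}
\begin{Proof}
Let $T$ consist of the inputs, outputs, and edges. An assignment of elements of $\two$ to the vertices of the network gives a word on $T$, in which each edge receives the sum of the values of its ends. These words form a code $\mathcal{N}$. If the network connects $\psi$, then $\mathcal{N}$ realizes $\psi$ by shortening the set $Z_\psi$ of edges of the trees.

Let $\mathcal{R}$ be a relay from $T$ to a set $V$ of size $n$, and let
$$
\cC = \{(x,\xi|_S) \mid (x,\xi) \in \mathcal{R},\ \xi \in \mathcal{N}\}.
$$
Let $U \subseteq V$ have size $k$, and extend it to a set $W$ of size $|T|$. By shortening some $Z \subseteq V \setminus W$, the relay realizes a bijection $\chi: T \to W$ with $\chi(A) = U$. Then $\cC$ realizes $\chi \circ \psi: S \to U$ by shortening $Z \cup \chi(Z_\psi)$. The graphs $H^{\chi \circ \psi}$ include all graphs required on $U$, so the result follows from Lemma~\ref{lem:transfer}.
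\end{Proof}

We first consider the family of all labelled copies of one graph $H$. Call two vertices \emph{twins} if interchanging them is an automorphism of $H$. This is an equivalence relation. The next lemma says that twins account for a fixed share of the symmetry of any graph.

\begin{Lemma}\label{lem:twins}
Let $H$ be a simple graph on $k$ vertices whose twin classes have sizes $k_1,\ldots,k_t$, and let $\mathcal{E} = \sum_i k_i \log(k/k_i)$. Then $\mathcal{E} \leq 2\log(k!/|\Aut H|) + 4k$.
\end{Lemma}
\begin{Proof}
Let $t_a \leq k/a$ be the number of classes of size $a$. Let $\Pi$ be the group of automorphisms that fix all vertices in classes of size at least $2$. It acts on the remaining $t_1$ vertices. It contains no $3$-cycle, as the three vertices involved would be twins.

We use a classical argument of Bochert, see \cite[Section~3.3]{DM}. Let $B$ be a smallest set of these vertices whose pointwise stabilizer in $\Pi$ is trivial. If $|B| > t_1/2$, then some $\sigma \neq 1$ in $\Pi$ moves only vertices of $B$. Let $v$ be one of them. By minimality, some $\tau \in \Pi$ fixes $B \setminus \{v\}$ pointwise and moves $v$. Only $v$ is moved by both $\sigma$ and $\tau$, so their commutator is a $3$-cycle, a contradiction. Hence $|\Pi| \leq k^{t_1/2}$.

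Automorphisms permute the classes of each size, so the index of $\Pi$ is at most $\prod_i k_i! \cdot \prod_{a \geq 2} t_a!$. Therefore
\begin{align*}
\log |\Aut H| &\leq \sum_i k_i \log k_i + \sum_{a \geq 2} t_a \log(k/a) + \frac{t_1}{2}\log k \\
&\leq \sum_i k_i \log k_i + \mathcal{E}/2 = k \log k - \mathcal{E}/2.
\end{align*}
The statement follows as $\log k! \geq k \log k - 2k$.
\end{Proof}

\begin{Theorem}\label{thm:single}
Let $H$ be a simple graph on $k \geq 1$ vertices. The least order of a host, and that of a pivot-host, for the family of labelled copies of $H$ is
$$
\Theta\left(k + \log \frac{k!}{|\Aut H|}\right),
$$
with absolute implied constants. Pivot-hosts exist of every order above the upper bound.
\end{Theorem}
\begin{Proof}
The lower bound is (\ref{eq:count}). For the upper bound, let $S_1,\ldots,S_t$ be the twin classes, and use the notation of Lemma~\ref{lem:twins}. By Kraft's inequality there is a rooted tree, with at most two children per node, whose $i$-th leaf has depth $1+\lceil \log(k/k_i) \rceil$. For each node $u$ take a set $A_u$ whose size is the sum of the $k_i$ over the leaves at or below $u$. These sets are disjoint, the set at the root is $A$, and the set at leaf $i$ is $S_i$.

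For each node $u$ and each child $u'$, join $A_u$ to $A_{u'}$ by a superconcentrator with inputs $A_u$, ignoring surplus outputs. The resulting network has inputs $A$, outputs $V(H)$, and size $O(\sum_u |A_u|) = O(k+\mathcal{E})$.

Let $H'$ be a copy of $H$ on $A$, and let $S_i'$ be the image of $S_i$ under an isomorphism. Starting at the root, we route the elements of each $S_i'$ towards leaf $i$. This connects a bijection $\psi$ with $\psi(S_i) = S_i'$ for all $i$. Permutations within twin classes are automorphisms, so $H^\psi = H'$. Lemmas~\ref{lem:host} and \ref{lem:twins} complete the proof.
\end{Proof}

\begin{Example}
The least order is $\Theta(k \log k)$ for every connected graph of bounded degree, and for a perfect matching. For a disjoint union of $t \geq 2$ cliques, each of size $k/t \geq 2$, it is $\Theta(k \log t)$.
\end{Example}

Finally, we ask for all graphs with a given number of edges at once.

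\begin{Theorem}\label{thm:edges}
Let $k \geq 2$ and $k/2 \leq m \leq \binom{k}{2}$. The least order of a host, and that of a pivot-host, for the family of graphs with $k$ vertices and at most $m$ edges is $\Theta(m \log(k^2/m))$, with absolute implied constants. Pivot-hosts exist of every order above the upper bound.
\end{Theorem}
\begin{Proof}
Let $z = \log(k^2/m) \geq 1$. The family has at least $2^m$ members, and also at least $(k^2/(4m))^m$. Hence $\log |\mathcal{F}| \geq m \max(1,z-2) \geq mz/3$, and (\ref{eq:count}) gives the lower bound.

Let $b = \lceil k^2/(2m) \rceil$, so that $b \leq k$ and $b \leq k^2/m$. Partition a set $A$ of size $k$ into at most $2k/b$ blocks of size at most $b$. A \emph{cell} is the union of two blocks, which may coincide. Put $t = \lfloor 4k^2/b^2 \rfloor + \lceil m/b \rceil$. There are at most $4k^2/b^2$ cells, and
$$
tb \leq 4k^2/b + m + b \leq 11m.
$$

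Take $2b$ copies of a generalizer with $t$ inputs, and assign a different input position to each cell. List the elements of each cell in a sequence of length $2b$, with repetitions if necessary. Join the $j$-th element of this sequence to the input of the cell in the $j$-th copy. For each of the $t$ output positions, attach a generalized connector whose $2b$ inputs are the outputs at that position in the $2b$ copies. Let $S$ be the set of outputs of these connectors. The network with inputs $A$ and outputs $S$ has size $O(tb \log 2b) = O(mz)$. Let $H$ be a perfect matching on $S$ that pairs the outputs of each connector among themselves.

Let $H'$ be a graph on $A$ with at most $m$ edges. Assign each edge to a cell containing it, and divide the edges of each cell into as few groups of size at most $b$ as possible. There are at most $t$ groups, and we add empty ones to make exactly $t$. Set all copies of the generalizer in the same way, so that each cell is connected to one output position for each of its groups. The connector at that position then has all elements of the cell connected to its inputs. We set it so that each edge of the group is the image of one edge of $H$, and both ends of each remaining edge of $H$ at that connector have the same image. The network then connects a map $\psi$ with $H^\psi = H'$, and Lemma~\ref{lem:host} applies.
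\end{Proof}

\section{Discussion}

We have shown that a graph, delta-matroid, or matroid can be made available on every subset of the right size of a ground set that is only a constant factor larger, cf.\ Theorems~\ref{thm:graphs} and \ref{thm:setsystems}. Prescribing the labelling of a graph costs, up to a constant, no more than the number of bits needed to specify it, cf.\ Theorem~\ref{thm:single}. The lower bounds count all of $S_3$ at each vertex, whereas the constructions use pivot alone. For the families considered here, loop complementation therefore gains at most a constant factor.

The constant $C$ that results from (\ref{eq:ell}) is very large, and we have not tried to optimize it. The vectors of Lemma~\ref{lem:switch} are chosen at random, and we do not have an explicit choice.

Our results concern the graphs that have the most vertex-minors of a given kind. They do not settle the conjecture of \cite{Asc} at the other extreme, that every graph with a suitable polynomial number of vertices has an edgeless vertex-minor on $k$ vertices.

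\end{document}
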